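# Kink production in high-order field models at arbitrary collision speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy conservation allows a kink-antikink collision with Lorentz factor $\gamma$ to create of order $\gamma$ kinks, of any type. We prove that far fewer are produced. For almost every polynomial model with degenerate vacua in the standard $\varphi^{2n}$ family, and for the $\varphi^4$ model, the field is bounded independently of the speed and the number of kinks never exceeds $C(1+\ln\gamma)$. Kinks of a sufficiently narrow topological sector never produce kinks of another sector. For the two sector-changing collisions known in the $\varphi^{12}$ model, the number of kinks is bounded independently of the speed, and a fast collision in the central sector leaves at least two pairs. The bounds hold for all time.

## I. Introduction

Kinks of a real scalar field in $1+1$ dimensions describe domain walls in cosmology and condensed matter [1]. When the potential has more than two vacua, a collision can turn kinks of one type into kinks of another. The following is known about which kinks appear.

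- Moradi Marjaneh, Gani, Ghaani, Javidan, Malnev and Nagornov [2] simulated the $\varphi^{12}$ model with vacua $\pm a,\pm b,\pm c$. A pair in the sector $(-a,a)$ became one lighter pair. A fast pair in $(a,b)$ became a heavier pair. A pair in $(b,c)$ was never seen to produce a heavier pair.
- Sector change and the production of several pairs have been observed numerically in related models [3–5].
- Very fast kinks first pass through each other almost freely [6,7]. Jinno, Konstandin and Takimoto [8] proposed a *trapping equation* for the field between them and tested it in finite-time simulations.
- For colliding wave packets, there is numerical evidence that high energy alone does not suffice to create kinks [9].
- Rigorous results cover widely separated kinks [10,11] and slow kink-kink collisions [12].

For fast collisions in non-integrable models, the only published restriction valid for all time appears to be the conservation of energy, momentum and topological charge. It bounds the number of kinks by $C\gamma$ and opens every sector at high speed.

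In this paper we replace that bound by a logarithmic one and show that some sectors never open. The logarithm is a classical counterpart of Feynman's multiplicity law, and it comes from a boost-invariant central region of the kind described by Bjorken [13]. The main tool is a monotonicity inequality whose constant does not depend on the energy. No simulations are used. The decimal numbers in the proofs are values of explicit elementary and Bessel functions.

Section II introduces the models and states the results. Section III proves the monotonicity inequality, and Section IV analyses the trapping equation. Section V treats the collisions. Section VI summarizes and lists open questions.

## II. The $\varphi^{2n}$ models

Consider
$$\varphi_{tt}-\varphi_{xx}+V'(\varphi)=0,\qquad V=\lambda^2\prod_{j=1}^n(\varphi-\omega_j)^2,\qquad \omega_1<\dots<\omega_n,\quad n\ge2. \tag{1}$$
Each sector $(\omega_j,\omega_{j+1})$ contains one maximum of $V$. It is nondegenerate, and we call it a *top*. With $W(\varphi)=\int_0^\varphi\sqrt{2V}$, the kink of this sector has mass $W(\omega_{j+1})-W(\omega_j)$.

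The $\varphi^{12}$ model of [2] has
$$a=\frac{\sqrt5-1}4,\qquad b=\frac{\sqrt5+1}4,\qquad c=1,\qquad \lambda=\frac{8\sqrt2}5. \tag{2}$$
Its kink masses are $M^{(-a,a)}\approx0.0785$, $M^{(a,b)}\approx0.0519$ and $M^{(b,c)}=(93-25\sqrt5)/4200>0.00883$.

A *channel* is an ordered pair $(\omega_{\rm out},\omega_{\rm in})$ of adjacent vacua. The two orders give the kink-antikink and antikink-kink collisions. Let $K$ be the static solution going from $\omega_{\rm out}$ to $\omega_{\rm in}$, with $K(0)$ at the midpoint. For speed $\tanh\eta$, with $\eta\geq0$ and $\gamma=\cosh\eta$, put
$$S=K_1+K_2-\omega_{\rm in},\qquad K_{1,2}=K(\pm x\cosh\eta-t\sinh\eta).$$
As in [2], $\varphi$ is the solution with the Cauchy data of $S$ at a time $-t_0\le0$. It is smooth and global, has zero momentum, and has energy $E\le C\gamma$. **Constants $C$ never depend on $\eta$, $t_0$, $t$ or $x$.**

Fix a sufficiently small $\delta_0>0$. The *number of kinks* $N(t)$ is the largest number of disjoint intervals on each of which $\varphi(t,\cdot)$ passes from within $\delta_0$ of one vacuum to within $\delta_0$ of another. The quantity
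$$\mathcal M(t)=\int|\partial_xW(\varphi)|\,dx$$
counts every kink with its rest mass, whatever its velocity. Clearly $N\le C\mathcal M$ and $\mathcal M\le E$.

The trapping equation [8] is
$$f''+\frac{f'}\tau+V'(f)=0,\qquad f(0)=f_0=2\omega_{\rm out}-\omega_{\rm in},\quad f'(0)=0. \tag{3}$$
Its energy $\mathcal E=\frac12f'^2+V(f)$ satisfies $\mathcal E'=-f'^2/\tau$ and $(\tau^2\mathcal E)'=2\tau V(f)$. Call the channel *regular* if $f$ tends to a vacuum. In that case
$$\rho=\limsup_{\tau\to\infty}\tau\mathcal E(\tau)$$
is finite, by Lemma 3 below. It is the energy radiated per unit rapidity.

**Theorem 1.** *In a regular channel, for every speed and all $t\ge-t_0$,*
$$|\varphi(t,x)|\le C,\qquad N(t)\le C(1+\ln\gamma).$$
*Moreover, for every $\epsilon>0$,*
$$\limsup_{T\to\infty}\frac1T\int_0^T\mathcal M\,dt\le(2\rho+\epsilon)\ln\gamma+C_\epsilon .$$

**Theorem 2.** *The channels of the $\varphi^4$ model are regular. For every $n$, all channels are regular outside a closed set of parameters $(\omega_1,\dots,\omega_n)$ of measure zero. The same holds within the symmetric $\varphi^{12}$ family with parameters $(a,b,c)$.*

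**Theorem 3.** *There are absolute constants $B$ and $\kappa_0\in(0,1/(2B)]$ with the following property. Let a sector have midpoint $\bar\omega$ and half-width $l$. Suppose that $l\sum|\omega_k-\bar\omega|^{-1}\le\kappa_0$, where the sum is over the other vacua. Then in both channels of this sector, at every speed,*
$$|\varphi(t,x)-\bar\omega|\le Bl\qquad\text{for all }t\ge -t_0,\ x\in\mathbb R.$$

Thus the field never gets more than halfway to another vacuum. This applies, for example, to the sector $(b,c)$ when $c-b$ is small.

**Theorem 4.** *For the parameters (2), the channels $(-a,a)$ and $(a,b)$ are regular, and $N(t)\le C$ at every speed. There is also an $L$ such that, for $\eta>L$ and all large $t$, the region $|x|\le t\tanh(\eta-L)$ contains no kink. Outside a set whose length stays bounded as $t\to\infty$, the field in this region is within $\delta_0$ of $-c$ in the first channel and of $-a$ in the second.*

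In particular, a fast collision in $(-a,a)$ leaves at least two pairs, with vacua $-a,-b,-c,-b,-a$ from left to right.

## III. Energy transport inside the light cone

Put $u=t-x$ and $v=t+x$. In the forward cone write $u=\tau e^{-y}$, $v=\tau e^y$. The densities $\pi_\pm=\frac12(\varphi_t\mp\varphi_x)^2+V$ satisfy $\int\pi_\pm dx=E$. By the Cauchy–Schwarz inequality,
$$|\partial_xW(\varphi)|\le\sqrt{\pi_+\pi_-}. \tag{4}$$

Conservation of energy and momentum gives a function $A$ with
$$A_u=\frac12\int_{-\infty}^x\pi_+,\qquad A_v=\frac12\int_x^\infty\pi_-,\qquad A(0,0)=0.$$
This is Airy's classical stress function. See [14] for convex potentials of positive stress tensors in fluid dynamics. In every Lorentz frame,
$$A_{uu}=-\varphi_u^2,\qquad A_{vv}=-\varphi_v^2,\qquad A_{uv}=\tfrac12V,\qquad A_{xx}=-T^{00},\qquad A_{tt}=-T^{11},$$
where $T^{00}$ is the energy density and $T^{11}=T^{00}-2V$ is the pressure.

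So $A$ is nondecreasing along causal curves, nonnegative in the cone, and concave in each of $u$, $v$, $x$. Define $h(\tau,y)=A/\tau$. Concavity gives
$$0\le e^{-y}A_u\le h,\qquad 0\le e^yA_v\le h,\qquad|\partial_yh|\le h,\qquad |A_x|\le\frac{A}{t-|x|}. \tag{5}$$
In the frame where the point $(\tau,y)$ lies on the time axis, it follows that
$$\int_{|x|\le\theta\tau}T^{00}(\tau,x)\,dx\le\frac{2h(\tau,y)}{1-\theta},\qquad0<\theta<1. \tag{6}$$

If the pressure were nonnegative in every frame, $h$ would decrease along rays. The pressure can be negative, but the resulting error is summable.

**Lemma 1.** *For $H,\epsilon>0$ there is a $\tau_*$, depending only on $H$, $\epsilon$ and $V$, such that $\tau\ge\tau_*$ and $h(\tau,y)\le H$ imply $h(\tau',y)\le h(\tau,y)+\epsilon$ for all $\tau'\ge\tau$.*

*Proof.* Boost to $y=0$. We show that for large $\tau$, for $\tau\le T\le2\tau$ and for $0\le k\le h(T,0)$,
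$$h(\tau,0)\ge k-C(1+k^2)\tau^{-1/6}. \tag{7}$$
The lemma follows by assuming $\epsilon\le1$, taking $k=\min(h(T,0),H+2)$ and summing over dyadic intervals.

Put $\ell=T^{1/6}$. Let $Q(t,x)$ be the square of half-side $\ell$ centred at $(t+10\ell,x)$. A bar denotes the average over $Q(t,x)$ with a fixed smooth, compactly supported probability density, rescaled to this square. For $|x|\le t$, the squares $Q(t,x)$ and $Q(t,x\pm8\ell)$ lie in the cone, and
$$A(t,x)\le\bar A(t,x)\le A(t+12\ell,x).$$

On the triangle $|x|\le t\le T$, compare $\bar A$ with
$$F=kt-\ell^{-5}x^2-\tfrac14k^2\ell^5-D\,t(T-t),$$
where $D>0$ is chosen below. For $0\le t\le T$ we have $F\le k(t-|x|)$. By concavity, $A(T,x)\ge k(T-|x|)$. Hence $\bar A\ge F$ on the boundary of the triangle.

Suppose that $\bar A-F$ has a negative minimum at an interior point $(t,x)$. Then
$$-\overline{T^{11}}=\bar A_{tt}\ge2D. \tag{8}$$
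The values of $\bar A-F$ at $(t,x\pm8\ell)$ are no smaller than this minimum, even if those points leave the triangle, since then $\bar A\ge0\ge F$. Therefore
$$2\bar A(t,x)-\bar A(t,x+8\ell)-\bar A(t,x-8\ell)\le128\ell^{-3}.$$
The left side is the average over $(t',x')\in Q$ of $\int(8\ell-|z-x'|)_+T^{00}(t',z)\,dz$.

Let $E_Q$ be the largest energy of a horizontal section of $Q$. By finite speed of propagation, the energy in $|z-x|\le3\ell$ at any such time $t'$ is at least $E_Q$. The weight there is at least $4\ell$. Thus $E_Q\le32\ell^{-4}$.

Each section of $Q$ contains a point with $V\le E_Q$, and $W(\varphi)$ varies along it by at most $E_Q$. So for large $\ell$ there is a vacuum $\omega$ such that $\psi=\varphi-\omega$ satisfies $|\psi|\le C\ell^{-2}$ on $Q$. The field equation gives
$$T^{11}=\varphi_x^2+\tfrac14(\partial_t^2-\partial_x^2)\psi^2+\left(\tfrac12\psi V'-V\right).$$
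The last bracket is $O(|\psi|^3)$. Averaging and integrating by parts,
$$\overline{T^{11}}\ge-C\ell^{-4}\iint_Q\psi^2\ge-C\ell^{-3}E_Q\ge-C_1\ell^{-7}.$$
With $D=C_1\ell^{-7}$, this contradicts (8).

Hence $A(\tau,0)\ge F(\tau-12\ell,0)\ge k\tau-C(1+k^2)\ell^5$, which is (7). ∎

## IV. The trapping equation

### A. Late times

Equations with vanishing damping were studied by Cabot, Engler and Gadat [15]. They obtained convergence in one dimension, and convergence to a minimum for an open dense set of initial data. Here $f_0$ is tied to the potential, and we need the estimate (9) below, so we include a proof of convergence.

**Lemma 2.** *The solution of (3) tends to a vacuum or to a top.*

*Proof.* Let $\beta$ be a top and $U$ a small closed interval around it on which $V''<0$. Suppose $f\in U$ on $[T,T']$, with $T\ge1$ and $T'-T\ge2$. The maximum principle gives, for some $\kappa>0$,
$$|f-\beta|+|f'|\le C\left(e^{-\kappa(\tau-T)}+e^{-\kappa(T'-\tau)}\right).$$
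So at the midpoint, $|\mathcal E-V(\beta)|\le Ce^{-\kappa(T'-T)}$. If $f(T')\in\partial U$, then $V'(f(T'))\neq0$, and at least $1/(CT')$ of energy is lost on $[T'-1,T']$. Thus
$$\mathcal E(T')\le V(\beta)+Ce^{-\kappa(T'-T)}-\frac1{CT'}. \tag{9}$$

If $\mathcal E(\infty)=0$, then $f$ tends to a vacuum. Suppose that $\mathcal E(\infty)>0$ and that $f$ does not converge. By (9), a visit to a top of height $\mathcal E(\infty)$ that ends at time $T'$ lasts $O(\ln T')$. Away from these tops the limiting energy level contains no equilibrium, and $f$ closely follows the undamped motion.

So, for large $\tau$, $f$ crosses a vacuum in every interval $[\tau,\tau+C\ln\tau]$, with speed at least $\sqrt{2\mathcal E(\infty)}$. Each crossing costs at least $1/(C\tau)$. The total loss diverges like $\int d\tau/(\tau\ln\tau)$, which is impossible. ∎

Consequently a channel is regular exactly when $\mathcal E$ falls below the heights of all tops. This is an open condition on the parameters.

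To bound $\rho$, let $\omega$ be a vacuum and $m^2=V''(\omega)$. Choose finitely many $d_j>0$ such that, on either side of $\omega$, the $j$-th vacuum is at distance at least $d_j$. For $0\le\Psi<\min d_j$, put
$$\Phi(\Psi)=\prod_j(1-\Psi/d_j)^{-1},\qquad Z(\Psi)=m\Psi/\Phi(\Psi).$$

**Lemma 3.** *Suppose $f(\tau_0)=\omega$ and $|f'(\tau_0)|=Z(\Psi_0)>0$, with $Z'>0$ on $[0,\Psi_0]$. Then $f\to\omega$ and*
$$\rho\le\Phi(\Psi_0)\,\tau_0\mathcal E(\tau_0)=\tfrac12m\Psi_0\,\tau_0|f'(\tau_0)|.$$

*Proof.* For $\tau\ge\tau_0$, define $\Psi(\tau)$ by $\tau\Psi Z(\Psi)={\rm const}$ and $\Psi(\tau_0)=\Psi_0$. Put $\psi=f-\omega$ and
$$q=\frac{\Psi Z'}Z=1-\sum_j\frac\Psi{d_j-\Psi},\qquad \mu=\tau\Phi(\Psi),\qquad\alpha=\frac\mu\tau-\frac{\mu'}2,\qquad\chi=\frac\alpha\tau-\alpha'.$$
Then $\mu Z(\Psi)^2$ is constant, $\alpha=\mu/(\tau(1+q))$, and $\mu'=2q\alpha$.

The definition of $\Psi$ reads $\Psi={\rm const}\cdot\tau^{-1/2}\sqrt{\Phi(\Psi)}$. Iterating this from $0$ shows that $\Psi$ and $\Phi(\Psi)$ are power series in $\tau^{-1/2}$ with nonnegative coefficients. Hence $\chi'\le0$ and $\mu\chi\ge\mu\alpha/\tau>\alpha^2$.

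The function $J=\mu\mathcal E+\alpha\psi\psi'+\frac12\chi\psi^2$ therefore exceeds $\mu V$ when $\psi\ne0$. Differentiation gives
$$J'=\alpha(2qV-\psi V')+\tfrac12\chi'\psi^2.$$
For $|\psi|\le\Psi$, the product form of $V$ gives $\psi V'\ge2qV$ and $2V\ge Z(|\psi|)^2$. So $J'\le0$ as long as $|\psi|\le\Psi$. A first time with $|\psi|=\Psi$ would give $J>\mu Z^2/2=J(\tau_0)$, a contradiction. Thus $\psi\to0$ and $\rho\le J(\tau_0)$. ∎

A nonconstant solution tending to $\omega$ crosses $\omega$ at arbitrarily late times, by Sturm's theorem. So $\rho<\infty$ in every regular channel.

We also use two identities. Let $\psi=\pm(f-\omega)$ and $\Gamma=V-\frac12\psi V_\psi$. Then
$$H=\tau\mathcal E+\frac{\psi\psi'}2+\frac{\psi^2}{4\tau}\quad\text{satisfies}\quad H'=\Gamma-\frac{\psi^2}{4\tau^2}, \tag{10}$$
$$(\sqrt\tau\psi)''+\Big(\frac{V_\psi}\psi+\frac1{4\tau^2}\Big)\sqrt\tau\psi=0. \tag{11}$$

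### B. The $\varphi^4$ model

Take $V=\frac14(1-f^2)^2$ and $f_0=3$. Regularity was observed numerically in [8], and we now prove it.

With $q=\tau^2/4$, equation (3) is $(qf_q)_q=f-f^3$. Put $k=(1+6.5q)^{-1}$ and $\tilde f=(48k-9)/13$. Then
$$(q\tilde f_q)_q+\tilde f^3-\tilde f=r(q)=\tfrac{24}{2197}(1-k)^2(33+214k).$$
On $0\le q\le\frac12$, the residual $r$ increases and has mean less than $0.405$. Also $\frac3{17}\le\tilde f\le3/(1+8q)$ there.

The difference $\delta=\tilde f-f$ is positive for small $q>0$ and satisfies
$$(q\delta_q)_q=r+\delta-(3\tilde f^2-3\tilde f\delta+\delta^2)\delta.$$
Let $\bar r(q)$ be the mean of $r$ on $[0,q]$, and let $I(q)=I_0(2\sqrt q)$. While $\delta\ge0$, comparison with the linear equation gives
$$\delta\le\bar r\,(I-1)\le1.14\,qr,\qquad\delta_q\le\bar r\,I_q.$$
The subtracted term is then at most $3\tilde f^2\delta\le\frac{27}{32}\cdot1.14\,r<r$. So $\delta$ and $\delta_q$ stay positive. At $q=\frac12$, that is $\tau=\sqrt2$, we obtain
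$$-0.053\le f\le0.177,\qquad1.328\le-\tau f'\le1.844.$$
From then on $|f'|\le\sqrt{2\mathcal E}<1.484$.

Suppose the channel is not regular, so that $\mathcal E>\frac14$ for all $\tau$. Put $\psi=f+1$ and $G=H-\tau/4$. Then $G(\sqrt2)<0.744$. By (10), $G'\le\Gamma-\frac14$, where $\Gamma=\frac12\psi^3-\frac14\psi^4$. In particular $G'\le0$ for $\psi\le1$. We follow the motion in four stages.

1. While $f>0$, we have $(-\tau f')'\ge-0.177\tau$. So $f\le0$ before $\tau=1.65$. Meanwhile $\Gamma-\frac14<0.086$, and $G$ gains less than $0.021$.

2. As $\psi$ falls from $0.947$ to $0$, $G$ loses at least $\int_0^{0.947}(\frac14-\Gamma)\,d\psi/1.484>0.117$. On arrival at $f=-1$ we have $G<0.648$ and $\tau>2.05$, hence $\mathcal E<0.5661$.

3. While $f<-1$, we have $|f|<1.583$, so the bracket in (11) is less than $4.15$. This excursion lasts more than $\pi/\sqrt{4.15}>1.54$, and $G'\le-\frac14$ during it. At its end, at a time $\tau_2>3.59$, we have $G<0.263$. Afterwards $|f'|<0.805$.

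4. The quantity $\Pi=\tau^2(\mathcal E-\frac14)$ satisfies $\Pi(\tau_2)<0.263\,\tau_2$ and $\Pi'=2\tau(V-\frac14)$. As $f$ rises from $-1$ to $0$, $\Pi$ loses at least $2\tau_2\cdot\frac7{60}/0.805>0.289\,\tau_2$.

So $\Pi$ becomes negative, a contradiction. The $\varphi^4$ channels are regular.

### C. Almost every model

For the sector in Theorem 3, set $\varphi=\bar\omega+l\phi$ and rescale space and time. The potential becomes
$$\tfrac14(1-\phi^2)^2R(\phi)^2,\qquad R=\prod_k\Big(1-\frac{l\phi}{\omega_k-\bar\omega}\Big). \tag{12}$$
As $\kappa_0\to0$, $R\to1$ smoothly on compact sets. By Section IV B and continuous dependence, $f$ is then trapped in a well, so sufficiently narrow sectors are regular.

Each parameter set in Theorem 2 is convex, and any given sector can be made narrow within it. Fix a channel, and intersect the parameter set with a line through a regular point. Let $s$ parametrize this segment. By Fubini's theorem in polar coordinates, it suffices to show that the segment has only countably many irregular points.

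Let $T\ge1$ be an integer for which $f(T)$ is close to a top $\beta$. There is a unique solution $f_*$ with $f_*(T)=f(T)$ that stays near $\beta$, and it tends to $\beta$ monotonically. It depends analytically on $s$, by the implicit function theorem in the space of bounded functions. The linearization is invertible by the maximum principle.

Hence $g(s)=f'(T)-f_*'(T)$ is analytic. If $g\ne0$, then $|f-f_*|$ grows exponentially, and $f$ leaves the neighbourhood of $\beta$ at a time $T'\le C\ln(2+1/|g|)$.

The zeros of countably many such functions $g$ cover all irregular points. If these points were uncountable, some $g$ would vanish on an interval. Take a maximal open interval $\mathcal I$ on which $f$ tends to a top $\beta_0$, locally uniformly in $s$.

No solution in $\mathcal I$ is constant. Indeed, $V(f_0)\ge V(\beta_0)$ would then force $f_0=\beta_0$ nearby, and by analyticity on the whole segment. So the turning points of $f$ are nondegenerate, and their number is constant on $\mathcal I$.

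Since the segment contains a regular point, $\mathcal I$ has an endpoint in it, say $s=0$. There $\mathcal E\ge V(\beta_0)$, so $f$ tends to some top $\beta$. By maximality, the corresponding $g$ is not identically zero. Thus, as $s\to0$ in $\mathcal I$, we have $T'\to\infty$ and $T'\le C\ln(1/|s|)$. By (9),
$$V(\beta)-V(\beta_0)\ge\frac1{C\ln(1/|s|)}.$$

On the other hand, $f$ has uniformly bounded total variation, so it loses at most $C/T'$ of energy after the midpoint of $[T,T']$. Hence $V(\beta)-V(\beta_0)\to0$. Being analytic in $s$, this difference is $O(|s|)$, a contradiction. Theorem 2 is proved. ∎

## V. Kink-antikink and antikink-kink collisions

### A. The early stage

We first justify the approximations of [6–8], uniformly over a rapidity range of length about $2\ln\gamma$. Let $\Theta$ be the indicator function of the forward cone, and put $\varphi_0=S+\Theta\,(f(\tau)-f_0)$.

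**Lemma 4.** *Given $\tau_1\ge1$ and $0<\delta<1$, the following holds for all sufficiently large $L$ and all $\eta\ge L$. In the causal past of the arc $\{\tau=\tau_1,\ |y|\le\eta-L\}$ we have $|\varphi-\varphi_0|\le\delta$. On the arc,*
$$A\le\int_0^{\tau_1}\tau\mathcal E\,d\tau+C_0,$$
*with $C_0$ independent of $\tau_1$.*

*Proof.* Put $X=ue^\eta/2$, $Y=ve^\eta/2$ and $\sigma=e^{-2\eta}$. Then
$$\varphi_{XY}=-\sigma V'(\varphi),\qquad K_1=K(\sigma Y-X),\qquad K_2=K(\sigma X-Y).$$
Fix a point $(X_1,Y_1)$ of the arc and work in its past. We have
$$\sigma X_1Y_1=\tau_1^2/4,\qquad X_1,Y_1\ge e^L/2,\qquad\sigma X_1,\sigma Y_1\le\tau_1e^{-L}.$$
Let $2\nu$ be the smaller decay rate of $K$. Write $X_\pm=\max(\pm X,0)$ and $w=e^{-\nu(X_-+Y_-)}$.

By d'Alembert's formula, $\zeta=\varphi-\varphi_0$ satisfies
$$\zeta=-\sigma\iint\big[V'(\varphi_0+\zeta)-V'(\varphi_0)+r\big],\qquad r=V'(\varphi_0)-V'(K_1)-V'(K_2)-\Theta V'(f).$$
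The integral is over the past of the point, down to $t=-t_0$.

Outside the cone, $|r|\le C|K_1-\omega_{\rm in}||K_2-\omega_{\rm in}|\le Cw$. Inside, $\varphi_0-f=K_1+K_2-2\omega_{\rm out}$, so $|r|\le C(e^{-\nu X}+e^{-\nu Y})$. Therefore
$$\sigma\iint|r|\le C\sigma(1+X_1+Y_1)\,w\le C\tau_1e^{-L}w.$$

Let $C_2$ bound $|V''|$ within distance $1$ of the values of $\varphi_0$, and put $k^2=2C_2\tau_1^2$. For large $L$, the weight $g=w\exp(kX_+/X_1+kY_+/Y_1)$ satisfies
$$C_2\,\sigma\iint g\le C_2\,\sigma\Big(\frac1\nu+\frac{X_1}k\Big)\Big(\frac1\nu+\frac{Y_1}k\Big)g\le\frac g2 .$$
So $|\zeta|\le C\tau_1e^{2k-L}w$ as long as $|\zeta|\le1$. By continuity in $t$, $|\zeta|\le\delta w$ throughout, once $L$ is large.

At the chosen point $(u_1,v_1)$ of the arc,
$$A=A|_{(u_1,0)}+A|_{(0,v_1)}+\frac12\int_0^{u_1}\!\!\int_0^{v_1}V(\varphi)\,dv\,du.$$
As $L\to\infty$, the last term tends uniformly to the same integral with $f$ in place of $\varphi$. That integral equals $\int_0^{\tau_1}\tau\mathcal E\,d\tau$, because $(\tau^2\mathcal E)'=2\tau V(f)$.

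For the first term, integrate $A_{uv}=V/2$ back to the initial line. This gives two contributions.

- On the initial line, for $u>0$, the kink tails give $A_u\le C\gamma e^{-\nu\gamma u}$. Its integral in $u$ is bounded.
- In the strip $0\le X\le X_1$, $Y\le0$, we have $|\varphi-\omega_{\rm out}|\le C(e^{-\nu(X+\sigma|Y|)}+e^{-\nu|Y|})$. Since $du\,dv=4\sigma\,dX\,dY$, the integral of $V$ over the strip is at most $C(1+\sigma X_1)\le 2C$.

Both bounds are independent of $\tau_1$. The second term is symmetric. ∎

### B. Collisions at arbitrary speed

We prove Theorem 1. Fix $\epsilon>0$. Choose $\tau_1$ large, then $L$ large, and put $\bar y=\eta-L$. If $\eta\le L$, then $\mathcal M\le E\le C$ and all claims follow. Otherwise Lemmas 4 and 1 give
$$h\le\rho+\epsilon\qquad\text{in the wedge }\ \mathcal W=\{\tau\ge\tau_1,\ |y|\le\bar y\}. \tag{13}$$
The half-plane $t\ge-t_0$ is covered by the past of the arc, the wedge, the region
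$$\mathcal R=\{v\ge\tau_1e^{\bar y},\ u\le ve^{-2\bar y}\}$$
and the mirror image of $\mathcal R$. Each time slice splits accordingly into at most five intervals.

*The past of the arc.* Here $\varphi$ is within $\delta$ of $\varphi_0$, which is bounded and has bounded variation on each slice. For small $\delta$, the field and the number of kinks are therefore bounded.

*The region $\mathcal R$.* Increase $u$ at fixed $v$ until the ray $y=\bar y$ is reached. Since $A_{uv}\ge0$, (5) and (13) give $A_v\le(\rho+\epsilon)e^{-\bar y}\le C/\gamma$ in $\mathcal R$. By (4),
$$\int_x^\infty|\partial_xW(\varphi)|\le\sqrt{2EA_v}\le C.$$
This bounds the field, the number of kinks and the contribution to $\mathcal M$.

*The wedge.* By (6), each point lies on a segment of length at least $1$ that has bounded energy in a suitable frame. So $\varphi$ is bounded.

On any interval of a time slice in $\mathcal W$, use $\sqrt{\pi_+\pi_-}\le\frac12(e^{-y}\pi_++e^y\pi_-)$ and integrate by parts:
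$$\int|\partial_xW(\varphi)|\,dx\le\big[e^{-y}A_u-e^yA_v\big]+\int\partial_\tau A\,dy. \tag{14}$$
Here $\partial_\tau A=e^{-y}A_u+e^yA_v$. By (5) and (13), the boundary term and the integrand are each at most $2(\rho+\epsilon)$. The range of $y$ has length at most $2\eta$. Hence $N\le C(1+\ln\gamma)$.

For large $t$, the slice no longer meets the past of the arc. Along the ray $\tau=t/\cosh y$, the average of $\partial_\tau A$ over $0\le t\le T$ equals $h(T/\cosh y,y)$. Averaging (14) in time therefore gives the bound $2(\rho+\epsilon)\eta+C_\epsilon$. ∎

### C. Collisions in a narrow sector

We prove Theorem 3. The proof of $|\varphi|\le C$ used the trapping equation only on $[0,\tau_1]$, and did not use that $V$ is a polynomial.

Apply it to the potentials $\frac14(1-\phi^2)^2\tilde R^2$, with $\tilde R$ smooth and $\|\tilde R-1\|_{C^3(\mathbb R)}$ small. The constants in Lemmas 1 and 4 and in $E\le C\gamma$ are uniform over this class.

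Let $\rho_4$ be the value of $\rho$ for $\tilde R=1$. It is finite by Section IV B. Fix $\tau_1$ larger than the threshold $\tau_*$ for $H=\rho_4+2$ and $\epsilon=1$, and so large that
$$\frac1{\tau_1}\Big(\int_0^{\tau_1}\tau\mathcal E\,d\tau+C_0\Big)\le\rho_4+1\qquad\text{for }\tilde R=1.$$
By continuous dependence, the left side is at most $\rho_4+2$ for $\tilde R$ close enough to $1$. Section V B then gives $|\phi|\le B$ for all such $\tilde R$ and all speeds, with an absolute constant $B$.

Now take $R$ from (12), and set $\tilde R=1+\vartheta\,(R-1)$, where $\vartheta$ is a fixed cutoff equal to $1$ on $[-B-1,B+1]$. For small $\kappa_0$, this $\tilde R$ is in the class. The corresponding solution stays where $\tilde R=R$. By uniqueness, it is the solution of the original problem. ∎

### D. Collisions with weak radiation

When the radiation per unit rapidity is lighter than a kink, the logarithm can be removed.

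**Lemma 5.** *Suppose $f\to\omega$ and $\rho<M'$, where $M'$ is less than the mass of each kink attached to $\omega$. Then there are $\tau_1$ and $L'$ such that*
$$d:=|W(\varphi)-W(\omega)|<M'\qquad\text{for }\tau\ge\tau_1,\ |y|\le\eta-L'.$$
*Moreover, $N(t)\le C$ at every speed.*

*Proof.* Fix $\rho'\in(\rho,M')$ and a small $\Delta>0$ with
$$\theta:=M'\sinh\Delta-\rho'(e^\Delta-1)>0.$$
Below, $o(1)$ tends to zero uniformly as $\tau_1\to\infty$. By (13) and Lemma 4, we may assume that $h\le\rho'$ in $\mathcal W$, and that $d<M'$ for $\tau_1/2\le\tau\le\tau_1$, $|y|\le\bar y$.

We maintain a rapidity range $[y_-,y_+]$ of length at least $1$, initially $[-\bar y,\bar y]$. Let $\tau$ be the first proper time at which $d=M'$ at a point $P$ in this range. Boost so that $P$ has $t=\tau$, $x=0$, and write $h_P=h(P)$.

Consider the two segments $t=\tau$, $0\le\pm x\le\sqrt\tau$. If one of them lies in the range, then $d\le M'$ on it. By (6), it contains a point with $V=o(1)$. That point must be near $\omega$, so the energy of the segment is at least $M'-o(1)$.

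By (6) again, the two segments together have energy at most $2\rho'+o(1)$. So they cannot both lie in the range. Thus $P$ is within $o(1)$ of an edge, say $y_+$, and the left segment lies in the range.

By (5), $A_x(P)\ge-h_P$, so $A_x(\tau,-\sqrt\tau)\ge M'-h_P-o(1)$. Concavity gives
$$A(\tau,-\tau\tanh\Delta)\le\tau\big[h_P-(M'-h_P)\tanh\Delta+o(1)\big].$$
At this last point, therefore,
$$h\le h_Pe^\Delta-M'\sinh\Delta+o(1)\le h(\tau,y_+)-\theta+o(1).$$

Move the edge $y_+$ to the ray through this point. By Lemma 1, the supremum of $h$ over the future of the edge drops by at least $\theta/2$. Since $h\ge0$, each edge moves at most $2\rho'/\theta$ times, each time by at most $2\Delta$. This proves the first claim.

For small $\delta_0$, the final range contains no kink. The rest of $\mathcal W$ has bounded width in $y$, so (14) bounds its contribution to $N$. ∎

Since $\int V\,dx\le E$, the field in the final range is within $\delta_0$ of $\omega$ outside a set whose length is bounded in time. To prove Theorem 4, it remains to find $\omega$ and bound $\rho$ for the parameters (2).

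### E. Collision of kink and antikink in the sector $(-a,a)$

Here $f_0=-3a$. Change the sign of the field, so that $f_0=3a\approx0.927051$. This lies just beyond the top of the sector $(b,c)$,
$$\beta=\sqrt{(7+\sqrt{10})/12}\approx0.920248.$$
With $\psi=1-f$, we have $V=z^2/2$, where
$$z=2\psi-17\psi^2+41.6\psi^3-42.4\psi^4+19.2\psi^5-3.2\psi^6.$$

*From $f_0$ to $0.95$.* The ratio $-V'(f)/(f-\beta)$ is a product of linear factors, hence log-concave. Its values at $f_0$, $0.938$ and $0.95$ are $1.249$, $1.274$ and $1.241$ to three decimals. Its logarithmic derivative at $0.938$ is less than $0.1$ in modulus. So the ratio lies in $[1.24,1.28]$.

Compare $f-\beta$ with $(f_0-\beta)I_0(\kappa\tau)$ for $\kappa^2=1.24$ and $\kappa^2=1.28$. We have
$$I_0(2.86)<\frac{0.95-\beta}{f_0-\beta}<I_0(2.87),\qquad0.794\le\frac{I_1}{I_0}\le0.805\ \text{ on }[2.8,\,2.92].$$
Hence $f$ reaches $0.95$ with
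$$2.52\le\tau\le2.58,\qquad0.0263\le f'\le0.0271.$$
Since $z(0.05)\approx0.062441$, the function (10) satisfies $H<0.00555$ there.

*From $0.95$ to $1$.* Put $\xi=f-0.95$. The quantity $\sqrt{2\mathcal E}$ decreases in $\xi$ at a rate at most $1/\tau<0.4$, while $z$ decreases at a rate at least $0.59$. So
$$f'^2\ge(0.0677-0.4\xi)^2-(0.0625-0.59\xi)^2>0.026^2.$$
Here $\Gamma\ge0$ and $\int_0^{0.05}\Gamma\,d\psi<1.52\cdot10^{-5}$. By (10), $\tau\mathcal E=H<0.00614$ on arrival at $f=1$. Since $f''\le\max zz_\psi<0.05$, this stage lasts more than $0.97$. The arrival time therefore exceeds $3.49$.

*Beyond $1$.* Now $\Gamma\le0$, so $H$ decreases. The energy bound gives $|z|<0.0594$, hence $|\psi|<0.0245$. The bracket in (11) is then less than $7.15$. So $f$ returns to $1$ at a time
$$\tau_0>3.49+\pi/\sqrt{7.15}>4.66,$$
with $\tau_0\mathcal E(\tau_0)<0.00614$ and $|f'(\tau_0)|<0.0514<z(0.036)$.

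Apply Lemma 3 with $d_j$ equal to the distances from $c$ to the other vacua. Then $Z=z$ and $\Phi(0.036)<1.39$. Restoring the sign,
$$f\to-c,\qquad\rho<0.00854<M^{(b,c)}.$$

### F. Collision of kink and antikink in the sector $(a,b)$

Here $f_0=2a-b$. Put $\psi=f+a$, so that $\psi(0)=\psi_0\approx0.118034$. On $[0,\psi_0]$ we have $0.8\le V'/\psi\le1.01$. The lower bound follows from log-concavity and the endpoint values $1$ and $0.802$. The upper bound follows from $|(\sqrt{2V})'|\le1.002$.

Let $j\approx2.4048$ be the first zero of $J_0$. By Sturm comparison, $\psi$ first vanishes at a time $\tau_0\ge j/\sqrt{1.01}>2.39$. Until then, $\psi\le\psi_0J_0(\sqrt{0.8}\,\tau)$. Therefore
$$\tau_0^2f'(\tau_0)^2=4\int_0^{\tau_0}\tau V\,d\tau\le\frac{1.01}{0.8}\,\psi_0^2\,j^2J_1(j)^2<0.166^2,$$
and $|f'(\tau_0)|<0.07$.

In Lemma 3 take $m=1$ and $(d_j)=(0.5,\,0.69,\,1.3)$. Then $Z'>0$ on $[0,0.14]$ and $Z(0.14)>0.07$. Hence
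$$f\to-a,\qquad\rho<0.012<M^{(a,b)}<M^{(-a,a)}.$$
Lemma 5 applies to both channels, and Theorem 4 follows. ∎

## VI. Conclusion

Kink production is limited by the radiation per unit rapidity, which does not grow with the collision energy.

- In almost every model (1), and in the $\varphi^4$ model, the field is bounded uniformly in speed and time. The bound on the number of kinks drops from $C\gamma$ to $C(1+\ln\gamma)$.
- Kinks of a narrow sector never produce kinks of another sector. For small $c-b$, this proves at every speed the behaviour that [2] observed in the sector $(b,c)$.
- For the parameters of [2], the two sector-changing collisions produce a bounded number of kinks. At high speed the change is permanent, and the collision in $(-a,a)$ leaves at least two pairs, a regime not reported there.

Several questions remain open.

1. The thresholds $\kappa_0$ and $L$ were not evaluated. In particular, Theorem 3 is not claimed for the parameters (2), and the speed at which the second pair appears is unknown.
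2. For the exact parameters (2), regularity was proved for two of the five inequivalent channels. For each of the other three, Theorem 1 applies once the energy in (3) is shown to fall below the lowest top.
3. It is not known whether the logarithm in Theorem 1 is attained when $\rho$ exceeds a kink mass.
4. The results count transitions between vacua. They do not show that these relax to exact kinks, and they do not address escape windows.
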